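\documentclass[preprintnumbers,amsmath,amssymb,preprint]{revtex4}

\begin{document}
\title{The polar resonances of rapidly-rotating Kerr black holes lie behind the branch cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Near-extremal Kerr black holes were predicted to have purely imaginary polar ($m=0$) quasinormal frequencies $\omega_n=-i2\pi T_{\text{BH}}(l+1+n)$, but later high-precision searches did not find them. We settle this disagreement for scalar, electromagnetic and gravitational perturbations. We prove that the corresponding scattering poles exist, that they are {\it not} purely imaginary, and that they lie on the {\it second} Riemann sheet. With $\tau=\sqrt{1-a^2/M^2}$ and $N=l+1+n$, they satisfy $2M\,\mathrm{Im}\,\omega_n\simeq-N\tau(1+c_{ls}N\tau^2)$ and $M|\mathrm{Re}\,\omega_n|\simeq C_{lsn}\tau^{4l+5}$. Both coefficients are given in closed form, with errors that are uniform in the overtone number for small $N\tau$. It follows that, for each $l$, the physical sheet has no low-frequency polar resonance at any spin $0\le a<M$. An exact flux identity extends the analysis to overtones $n\sim1/\tau$, whose damping stays finite in the extremal limit.
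\end{abstract}
\maketitle

\section{Introduction}

Accretion can drive the spin of a black hole close to the extremal value $a=M$, where $M$ is the mass and $Ma$ the angular momentum \cite{Thorne}. The same limit is of interest in quantum gravity, because a long throat with enhanced symmetry then forms near the horizon \cite{BH}. In both settings one would like to know how a nearly extremal black hole relaxes.

Relaxation is governed by the singularities of the scattering amplitudes in the complex frequency plane \cite{Leaver,BCS}. These are poles, the quasinormal resonances, and a branch cut along the negative imaginary axis. The plane cut in this way is the {\it physical sheet}. Continuation through the cut leads to a {\it second sheet}, which can carry poles of its own. A known example is the unconventional Schwarzschild resonance near the algebraically special frequency \cite{Leung}.

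We measure the distance from extremality by
\begin{equation}\label{tau}
\tau\equiv\frac{r_+-r_-}{2M}=\sqrt{1-\frac{a^2}{M^2}}=\frac{4\pi MT_{\text{BH}}}{1-4\pi MT_{\text{BH}}}\ ,
\end{equation}
where $r_\pm$ are the horizon radii and $T_{\text{BH}}$ is the temperature. For small $\tau$, co-rotating perturbations have resonances whose damping is proportional to $T_{\text{BH}}$ \cite{Det,Hod08,Yang}. This paper is about the disputed analogue of these resonances in the polar, or axisymmetric, sector $m=0$.

\section{Former analytical and numerical results}

Following numerical work of Yang {\it et al.} \cite{Yang}, Hod \cite{Hod} matched approximate low-frequency solutions of the Teukolsky equation and obtained the polar spectrum
\begin{equation}\label{hod}
\omega_n=-i2\pi T_{\text{BH}}(l+1+n)\ ,\qquad n=0,1,2,\dots\ ,
\end{equation}
up to a small real shift of the harmonic index $l$. Its status has remained unclear, for three reasons.

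(1) Cook and Zalutskiy \cite{CZ} argued that a purely imaginary quasinormal mode must be of polynomial type, which happens only at isolated spins. Their numerical search found no gravitational mode near (\ref{hod}). The polynomial criterion does not exclude resonances slightly off the axis, and it does not say what (\ref{hod}) describes.

(2) Near-extremal spectra of this kind have since been rederived and refined, for rotating and for charged black holes. The methods include matching \cite{ZM}, series of special functions \cite{CL}, gauge-theory and isomonodromy techniques \cite{SW}, and exact WKB analysis \cite{WKB}. As far as we know, none of these works determines the sheet on which the polar Kerr poles lie. The rigorous existence theorems known to us \cite{JH} concern spacetimes with a positive cosmological constant, where there is no cut.

(3) Recent computations follow Kerr and charged black-hole modes through the cut, and show that the second sheet cannot be ignored \cite{KM,Chen2,Chen3}. At {\it exact} extremality, Ref.~\cite{Chen2} excludes Kerr resonances near $\omega=0$. This does not decide the subextremal question, because the frequencies (\ref{hod}) merge with the branch point as $\tau\to0$.

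Our goal is to locate all low-frequency polar poles, with controlled errors. The answer is Theorem 1 in Sec.~V. Each frequency (\ref{hod}) approximates one simple pole (and its mirror image), and this pole lies behind the cut at a distance of order $\tau^{4l+5}/M$. Theorem 2 in Sec.~VI follows the same poles beyond the regime $M|\omega|\ll1$ of Ref.~\cite{Hod}.

\section{Description of the system}

We fix a spin weight $s\in\{0,\pm1,\pm2\}$ and an integer $l\ge\sigma\equiv|s|$. (Fields of half-integer spin have no $m=0$ modes.) The constants in all error terms may depend on $l$ and $s$.

For a field $e^{-i\omega t}S(\xi)R(r)$, with $\xi=\cos\theta$, the Teukolsky equation \cite{Teu} separates into
\begin{equation}\label{ang}
[(1-\xi^2)S']'+\Big[E-a^2\omega^2(1-\xi^2)-2a\omega s\xi-\frac{s^2}{1-\xi^2}\Big]S=0
\end{equation}
and
\begin{equation}\label{rad}
\Delta^{-s}(\Delta^{s+1}R')'+\Big[\frac{K^2-2is(r-M)K}{\Delta}+4is\omega r+s(s+1)-E\Big]R=0\ ,
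\end{equation}
where $\Delta=(r-r_+)(r-r_-)$ and $K=(r^2+a^2)\omega$. We use the dimensionless quantities
\begin{equation}\label{vars}
w\equiv2iM\omega\ ,\qquad \mu\equiv w/\tau\ ,\qquad h\equiv\tau w\ ,\qquad b\equiv(1-\tau^2)w^2=-4a^2\omega^2\ .
\end{equation}

We take the angular eigenvalue $E$ that equals $l(l+1)$ at $\omega=0$. Appendix A shows that it is analytic in $b$ near the real axis, that it is real there, and that
\begin{equation}\label{Ebound}
E\ge l(l+1)-b/4\qquad\text{for } b\ge0\ .
\end{equation}
Its expansion at small frequency is \cite{BCC,Hod}
\begin{equation}\label{eps}
E=l(l+1)-\frac{\epsilon b}{4}+O(b^2)\ ,\qquad
\epsilon=\frac{2}{(2l-1)(2l+3)}\Big[l(l+1)-1+2s^2-\frac{3s^4}{l(l+1)}\Big]\ .
\end{equation}
Here and below, terms with $l(l+1)$ in the denominator are omitted when $l=s=0$.

Put $z=(r-r_+)/(r_+-r_-)$ and $R=\Delta^{-s}e^{-i\omega r_*}f(z)$, where $dr_*/dr=(r^2+a^2)/\Delta$. Equation (\ref{rad}) becomes
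\begin{equation}\label{feq}
z(z+1)f''+[\gamma(z+1)+\gamma'z+kz(z+1)]f'+[k(1-2s)z+e_0]f=0\ ,
\end{equation}
with
\[
k=-2h,\quad\gamma=1-s-w-\mu,\quad\gamma'=1-s-w+\mu,\quad e_0=(2s-1)(w+h)+s(s-1)-E\ .
\]
The wave that is ingoing at the horizon is the solution analytic at $z=0$. We normalize it by $f(0)=1/\Gamma(\gamma)$, so that it has no poles in $\omega$. For $\mathrm{Im}\,\omega>0$, its incident amplitude $\mathcal J$ is defined by
\begin{equation}\label{J}
f=[\mathcal J+o(1)]\,z^{2s-1}\qquad\text{as } z\to+\infty\ .
\end{equation}
Up to a nonvanishing factor, the transmission amplitude is $1/[\Gamma(\gamma)\mathcal J]$. The {\it resonances} are the zeros of the analytic continuation of $\mathcal J$.

We continue through $\mathrm{Re}\,\omega>0$, so that $k=2he^{-i\pi}$, and we study the region $|\arg w|\le\pi/2$, $w\neq0$. Since $\mathrm{Im}\,w=2M\,\mathrm{Re}\,\omega$, this region consists of
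\begin{equation}\label{sheets}
\mathrm{Im}\,w>0\ \ \text{(physical sheet)},\qquad w>0\ \ \text{(the cut)},\qquad \mathrm{Im}\,w<0\ \ \text{(second sheet)}.
\end{equation}
Equation (\ref{feq}) is real for real $w$. Continuation through $\mathrm{Re}\,\omega<0$ therefore gives the mirror image $\omega\to-\bar\omega$ of every statement below.

\section{Analytic derivation of the resonance condition}

\subsection{An equivalent radial equation}

We first apply a Laplace transform of the type introduced by Whiting \cite{Whiting}. Treat $E$ for the moment as a free parameter, and take $w<-2$, so that $k>0$ and $\gamma>0$. For $x>0$ set
\begin{equation}\label{lap}
g(x)=\int_0^\infty e^{-kxz}z^{\gamma-1}(1+z)^{\gamma'-1}f(z)\,dz\ .
\end{equation}
The operator in (\ref{feq}) is symmetric with the weight $z^{\gamma-1}(1+z)^{\gamma'-1}e^{kz}$. We move it onto the kernel $e^{-k(x+1)z}$; the boundary terms vanish. With $p\equiv x(x+1)$, this gives
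\[
pg''+[(1-2w)(x+1)+(1-2s)x-kp]g'+[e_0-k\gamma(x+1)]g=0\ .
\]
The substitution $g=e^{kx/2}x^w(x+1)^su$ then yields
\begin{equation}\label{ueq}
(pu')'=Vu\ ,\qquad V=h^2p+w^2\Big(2x+3+\frac1x\Big)-\frac{s^2}{x+1}+E\ .
\end{equation}
This is the $m=0$ form of Hatsuda's equation \cite{Hatsuda}; see also \cite{CT}. Its coefficients are regular at $\tau=0$.

We write $[u_1,u_2]\equiv p(u_1u_2'-u_1'u_2)$, which is constant for two solutions. Any four solutions obey
\begin{equation}\label{pl}
[u_1,u_2][u_3,u_4]-[u_1,u_3][u_2,u_4]+[u_1,u_4][u_2,u_3]=0\ .
\end{equation}
Let $u_0$ be the Frobenius solution $x^{-w}[1+O(x)]/\Gamma(1-2w)$, which has no poles in $w$. Let $u_\infty\sim e^{hx}x^{\mu-1}$ be the solution that decays along $\arg x=-\arg k$.

From (\ref{lap}) we have $g\sim(kx)^{-\gamma}$ as $x\to\infty$, so that $u=k^{-\gamma}u_\infty$. From (\ref{J}) we have $g=[\mathcal J\,\Gamma(-2w)+o(1)](kx)^{2w}$ as $x\to0$, so that $[u_0,u]=-k^{2w}\mathcal J$. Hence
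\begin{equation}\label{Jw}
\mathcal J=-k^{-\gamma-2w}\,[u_0,u_\infty]\ .
\end{equation}

We use the standard theory of an irregular singular point of rank one \cite{Olver}. A solution normalized by its decaying asymptotic form depends analytically on the parameters. It keeps that form, which may be differentiated, at angles less than $3\pi/2$ from its ray of fastest decay.

Equation (\ref{Jw}) therefore supplies the continuation of $\mathcal J$. In the region (\ref{sheets}), $u_\infty$ decays along $\arg(hx)=\pi$. From now on all solutions are continued from $x>1$ to the logarithmic covering of $|x|>1$.

At $w=0$, Eq.~(\ref{ueq}) has two solutions that are single valued in $|x|>1$:
\begin{equation}\label{PQ}
P=(1+x)^\sigma{}_2F_1(\sigma-l,\sigma+l+1;1;-x)\ ,\qquad Q=x^{-l-1}[1+O(1/x)]\ .
\end{equation}
The polynomial $P$ is $u_0$ at $w=0$. Its leading term is $D x^l$, and
\begin{equation}\label{D}
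D=\frac{(2l)!}{(l+s)!(l-s)!}\ ,\qquad [P,Q]=-(2l+1)D\ne0\ .
\end{equation}

\subsection{The exact resonance condition}

Near the cut, $u_\infty$ oscillates rapidly as a function of $w$ when $\tau$ is small. We isolate this oscillation as in the quantum-defect theory of Rydberg atoms \cite{Seaton}.

Let $v\sim\mathcal Ne^{-hx}x^{-\mu-1}$, with $\mathcal N\neq0$, be a solution that decays along $\arg(hx)=0$. Let $\tilde v(x)\equiv v(e^{-2\pi i}x)$. Define $A$, $B$ and $\Phi$ by
\begin{equation}\label{AB}
A=[u_0,\tilde v]\ ,\qquad B=[u_0,v]\ ,\qquad [v,\tilde v]=-2\pi i\,\frac{(2w^2)^{2l+1}}{[(2l)!]^2}\,\Phi\ .
\end{equation}
On the ray $\arg(hx)=\pi$ both $v$ and $\tilde v$ are given by the asymptotic form of $v$. Thus $[v,u_\infty]=2h\mathcal N$ and $[\tilde v,u_\infty]=2h\mathcal Ne^{2\pi i\mu}$. Equation (\ref{pl}) now gives the exact relation
\begin{equation}\label{exact}
[v,\tilde v]\,[u_0,u_\infty]=2h\mathcal N\,\big(A-e^{2\pi i\mu}B\big)\ .
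\end{equation}

Fix $W>0$. Let $\mathcal K$ be a rectangle $0\le\mathrm{Re}\,w\le W$, $|\mathrm{Im}\,w|\le\delta_W$, thin enough for $E$ to be analytic near it for all $0\le\tau\le1$. Appendix B shows that $\mathcal N$ can be chosen so that the following statements hold, locally uniformly in $x$.

(i) The solution $v$ extends continuously to $(w,\tau)\in\mathcal K\times[0,1]$ and is analytic in $w$ inside $\mathcal K$. It is real for real $w$ and $x>1$, and it equals $Q$ at $w=0$.

(ii) As $w\to0$ with $|\mu|\ge1/2$, uniformly in $\tau$,
\begin{equation}\label{Phi}
v=Q+O(w)\ ,\qquad \Phi=\Pi(\mu)+O(w^2)\ ,\qquad \Pi(\mu)\equiv\prod_{j=1}^l\Big(1-\frac{j^2}{\mu^2}\Big)\ .
\end{equation}

(iii) For $\tau=0$ and $w>0$ one has $\Phi=1$.

(iv) As $w\to0$ with $|\mu|\le1/2$, a nonzero multiple of $u_\infty$ tends to $Q$, uniformly in $\tau$.

By (i), the functions $A$ and $B$ have limits as $\tau\to0$. The rapid oscillation in (\ref{exact}) is carried by the explicit factor $e^{2\pi iw/\tau}$.

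\subsection{A flux identity on the cut}

The sheet on which a zero of (\ref{exact}) lies is decided by the sign of $|A|-|B|$ on the cut. We now compute this sign exactly.

Let $w>0$, and consider the ray $\arg x=\pi$, $x<-1$. Equation (\ref{ueq}) is real there, and $\tilde v=\bar v$ by Schwarz reflection. Equation (\ref{pl}), applied to $u_0,\bar u_0,v,\bar v$, gives
\begin{equation}\label{prod}
|A|^2-|B|^2=-[u_0,\bar u_0]\,[v,\tilde v]\ .
\end{equation}
To reach this ray, $u_0$ passes above the singular points $x=0$ and $x=-1$. The first only contributes a phase, since $e^{i\pi w}u_0$ is real on $-1<x<0$.

Near $y\equiv x+1=0$ there is a basis of solutions
\begin{equation}\label{basis}
\phi=y^\sigma[1+O(y)]\ ,\qquad \hat\phi=(\text{a real Laurent series})-\frac{\mathcal C}{[(2\sigma)!]^2}\,\phi\ln y\ ,\qquad[\phi,\hat\phi]=1\ .
\end{equation}
The Frobenius calculation in Appendix C gives, with $L\equiv E-2$,
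\begin{equation}\label{TS}
\mathcal C=\begin{cases}1\ ,&\sigma=0\ ,\\ E^2+b\ ,&\sigma=1\ ,\\ E^2L^2+b(10L^2-12L)+9b^2-36w^2\ ,&\sigma=2\ .\end{cases}
\end{equation}
These are the squared Teukolsky--Starobinsky constants \cite{Chandra}. For Schwarzschild black holes, the link between this logarithm and the algebraically special frequency is known from \cite{MvdB}.

For $w>0$ and $\tau^2\le1/2$ one has $\mathcal C>0$. This is clear for $\sigma\le1$. For $\sigma=2$, Eq.~(\ref{Ebound}) gives $b\ge16-4L$, and also $w^2\le2b$. Therefore
\begin{equation}\label{pos}
\mathcal C\ge b\,(10L^2-12L+9b-72)\ge b\,(10L^2-48L+72)>0\ .
\end{equation}

Define $\alpha\equiv[\phi,e^{i\pi w}u_0]/(2\sigma)!$. This function is analytic in $w$, continuous in $\tau$, and real for real $w$. Write $e^{i\pi w}u_0=u_R+iu_I$ on $y<0$, where $\ln y=\ln|y|+i\pi$. Then (\ref{basis}) gives $u_I=-\pi\mathcal C\alpha\phi/(2\sigma)!$ and $[\phi,u_R]=(2\sigma)!\,\alpha$. Hence $[u_0,\bar u_0]=2i[u_I,u_R]=-2\pi i\,\mathcal C\alpha^2$, and (\ref{prod}) becomes
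\begin{equation}\label{flux}
|A|^2-|B|^2=\frac{4\pi^2(2w^2)^{2l+1}}{[(2l)!]^2}\,\Phi\,\mathcal C\,\alpha^2\qquad(w>0)\ .
\end{equation}
No approximation has been made. At small $w$ the left side is a difference of order $w^{4l+4}$ between two quantities of order one. The right side determines this difference from the leading terms of its factors.

\section{The low-frequency resonance spectrum}

In this section $|w|\le3w_0$, where $w_0$ is a small constant depending only on $l$ and $s$. All estimates are uniform in $0<\tau\le1$.

If $|\mu|\le1/2$, then $\mathcal J\neq0$ by property (iv), since $u_0=P+O(w)$ and $[P,Q]\ne0$. We may therefore assume $|\mu|\ge1/2$, that is, $\tau\le2|w|$.

{\it The ratio $A/B$.} On compact sets of $x$,
\begin{equation}\label{dV}
\delta V\equiv V-V|_{w=0}=w^2\Big(2x+3-\frac\epsilon4+\frac1x\Big)+O(w^4)\ .
\end{equation}
All solutions at $w=0$ are single valued in $|x|>1$, so $\tilde v-v=O(w^2)$. Also $d[P,v]/dx=\delta V\,Pv$. Using (\ref{Phi}), we find
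\[
A-B=[P,\tilde v-v]\big|_{x=2}+O(w^3)=-\oint_{|x|=2}\delta V\,PQ\,dx+O(w^3)\ ,
\]
where the circle is traversed counterclockwise. The first two terms of the series for $P$ and $Q$ at infinity give
\[
PQ=\frac Dx\Big[1+\Big(\frac{s^2}{l(l+1)}-1\Big)\frac1{2x}+O(x^{-2})\Big]\ .
\]
We evaluate the integral and divide by $B=-(2l+1)D+O(w)$. The result is
\begin{equation}\label{F}
F\equiv\frac1{2\pi i}\ln\frac AB=c_{ls}w^2+O(w^3)\ ,\qquad
c_{ls}\equiv\frac1{2l+1}\Big[2+\frac{s^2}{l(l+1)}-\frac\epsilon4\Big]\ .
\end{equation}

{\it Counting the zeros.} The right side of (\ref{exact}) vanishes exactly when
\begin{equation}\label{quant}
\mu=N+F\qquad\text{for some integer }N\ .
\end{equation}
Choose $w_0$ so that $|F|\le1/8$. Since $|\mu|\ge1/2$ and $\mathrm{Re}\,\mu\ge0$, a solution must have $N\ge1$. If it has $|w|\le w_0$, then $N\tau\le2w_0$. For each such $N$, Rouch\'e's theorem gives exactly one simple solution in the disc $|\mu-N|<1/4$.

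By (\ref{Phi}) and Rouch\'e's theorem, the factor $[v,\tilde v]$ has exactly one zero in this disc if $N\le l$, and none if $N\ge l+1$. The function $[u_0,u_\infty]$ in (\ref{exact}) is analytic. It therefore has no zero in the disc for $N\le l$, and exactly one for $N\ge l+1$. We write $N=l+1+n$ and call this zero $w_n$. By (\ref{F}),
\begin{equation}\label{wn}
w_n=N\tau+c_{ls}N^2\tau^3+O(N^3\tau^4)\ .
\end{equation}

{\it The distance from the cut.} We need $\alpha$ to first order in $w$. The potential $V$ differs from $w^2/x-s^2/(x+1)+l(l+1)$ by a polynomial with coefficients $O(w^2)$. The Frobenius solutions $u_0$ and $\phi$ are analytic in these coefficients, so dropping the polynomial changes $\alpha$ by $O(w^2)$. After it is dropped,
\[
e^{i\pi w}u_0=\frac{(-x)^{-w}(1+x)^\sigma}{\Gamma(1-2w)}\ {}_2F_1(\sigma-l-w,\sigma+l+1-w;1-2w;-x)\ .
\]
The leading singularity of this function at $x=-1$ \cite{AS} gives
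\begin{equation}\label{alpha}
\alpha=\frac1{\Gamma(\sigma-l-w)\Gamma(\sigma+l+1-w)}+O(w^2)=(-1)^{l-\sigma+1}\frac{(l-\sigma)!}{(l+\sigma)!}\,w+O(w^2)\ .
\end{equation}
Equation (\ref{TS}) gives $\mathcal C=[(l+\sigma)!/(l-\sigma)!]^2+O(w^2)$, so $\mathcal C\alpha^2=w^2[1+O(w)]$.

For real $\mu\ge l+3/4$ the product $\Pi(\mu)$ is bounded below by a positive constant. On this part of the cut, (\ref{flux}) therefore yields
\begin{equation}\label{ImF}
\mathrm{Im}\,F=-\frac1{4\pi}\ln\frac{|A|^2}{|B|^2}=-\pi\Big[\frac{(l+s)!(l-s)!}{(2l)!(2l+1)!}\Big]^2w^2(2w^2)^{2l+1}\,\Pi(\mu)\,[1+O(w)]\ .
\end{equation}
Cauchy's estimate on discs of radius $|w|/4$ shows that $dF/dw=O(w)$ for $|\mu-N|\le1/4$. The imaginary part of (\ref{quant}) thus reads
\[
\mathrm{Im}\,w_n=\tau\,\mathrm{Im}\,F(\mathrm{Re}\,w_n)+O(N\tau^2)\,\mathrm{Im}\,w_n\ .
\]
We solve for $\mathrm{Im}\,w_n$, insert (\ref{wn}) and (\ref{ImF}), and use $N^{2l+1}\Pi(N)=(n+2l+1)!/n!$. After a final reduction of $w_0$, we have proved the following.

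\medskip\noindent{\bf Theorem 1.} {\it There is a constant $w_0=w_0(l,s)>0$ with the following property for every $0\le a<M$. For each $n\ge0$ such that $N=l+1+n$ satisfies $N\tau\le2w_0$, the function $\mathcal J$, continued through $\mathrm{Re}\,\omega>0$, has a simple zero $\omega_n$ with}
\begin{align}
M\,\mathrm{Im}\,\omega_n&=-\frac{N\tau}2\big[1+c_{ls}N\tau^2+O(N^2\tau^3)\big]\ ,\label{main1}\\
M\,\mathrm{Re}\,\omega_n&=-4^l\pi\Big[\frac{(l+s)!(l-s)!}{(2l)!(2l+1)!}\Big]^2\frac{(n+2l+1)!}{n!}\,N^{2l+3}\,\tau^{4l+5}\,\big[1+O(N\tau)\big]<0\ .\label{main2}
\end{align}
{\it The error constants do not depend on $n$ or $a$. There are no other zeros with $0<2M|\omega|\le w_0$ and $-\pi\le\arg\omega\le0$. In particular, this half-disc contains no resonance on the physical sheet and none on the imaginary axis.}
\medskip

For the lowest scalar pole ($l=s=n=0$) the theorem gives $M\,\mathrm{Re}\,\omega\simeq-\pi\tau^5$. For the lowest gravitational pole ($l=|s|=2$, $n=0$) it gives
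\begin{equation}\label{ex}
M\,\mathrm{Im}\,\omega=-\frac{3\tau}2\Big[1+\frac{107}{70}\tau^2+O(\tau^3)\Big]\ ,\qquad M\,\mathrm{Re}\,\omega=-\frac{1458\pi}5\,\tau^{13}\,[1+O(\tau)]\ .
\end{equation}
As a check, $l+c_{ls}w^2=2-\frac{107}{210}(2M\omega)^2$ in this case. This is the known expansion of the renormalized angular momentum \cite{MST}.

At the frequencies (\ref{hod}) themselves, $\gamma=1-s-N$ is a nonpositive integer, while $\mathcal J\ne0$ in the range of Theorem 1. These Matsubara frequencies are therefore exact {\it zeros} of the transmission amplitude. Each is separated from its pole by approximately $N\tau^2/2M$.

\section{Resonances with finite damping}

We now let $\tau\to0$ at fixed $w$, which corresponds to overtones $n\sim1/\tau$. Call a point $w>0$ {\it degenerate} if $u_0$ vanishes identically there at $\tau=0$. This requires $1/\Gamma(1-2w)=0$, so it can only happen when $4iM\omega$ is a positive integer. Let $I\subset(0,\infty)$ be a compact interval without degenerate points, and take $W>\max I$.

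At $\tau=0$, Eqs.~(\ref{pos}) and (\ref{flux}) and property (iii) give $|A|\ge|B|$ on $I$. If $A$ vanished at a point of $I$, then so would $B$. Since $v$ and $\tilde v$ are independent by (iii), that point would be degenerate. Hence $A\ne0$ on $I$.

By property (i), there is a fixed complex neighborhood of $I$ in which, for all small $\tau$, neither $A$ nor $\Phi$ vanishes and $|d(B/A)/dw|$ is bounded by a constant $C$. On $I$ the function $\Phi$ is real and close to $1$, so (\ref{flux}) gives $|B/A|\le1$ there for these $\tau$ as well.

Suppose that a resonance in this neighborhood has $\mathrm{Re}\,w\in I$ and $\mathrm{Im}\,w>0$. By (\ref{exact}),
\begin{equation}\label{contra}
1+\frac{2\pi}\tau\,\mathrm{Im}\,w\le|e^{-2\pi i\mu}|=|B/A|\le1+C\,\mathrm{Im}\,w\ ,
\end{equation}
which is impossible for $\tau<2\pi/C$.

A resonance on $I$ itself has $|A|=|B|$, and hence $\alpha=0$. By (\ref{alpha}), $\alpha$ is not identically zero at $\tau=0$. Hurwitz's theorem then bounds the number of its zeros on $I$, uniformly for small $\tau$.

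Finally, at $\tau=0$ the analytic function $B$ tends to $[P,Q]\ne0$ as $w\to0$, so its zeros are isolated. Suppose that $I$ avoids them. Then $F=(2\pi i)^{-1}\ln(A/B)$ is analytic and bounded near $I$, and it converges uniformly to its value $F_0$ at $\tau=0$. The resonances near $I$ are the fixed points of the maps $w\mapsto N\tau+\tau F(w)$, which are contractions for small $\tau$. This proves the following.

\medskip\noindent{\bf Theorem 2.} {\it Let $I\subset(0,\infty)$ be a compact interval without degenerate points. There are $\delta,\tau_0>0$ such that, for $0<\tau<\tau_0$:}

(a) {\it There is no resonance with $\mathrm{Re}\,w\in I$ and $0<\mathrm{Im}\,w\le\delta$. The number of resonances on $I$ itself is bounded independently of $\tau$.}

(b) {\it If $I$ also avoids the isolated zeros of $B|_{\tau=0}$, the resonances within a distance $\delta$ of $I$ are simple and form a single sequence labeled by consecutive integers $N$. Every $N$ with $N\tau\in I$ occurs and, uniformly in such $N$,}
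\begin{equation}\label{finite}
2iM\omega=N\tau+\tau F_0(N\tau)+o(\tau)\ ,\qquad
\mathrm{Im}\,F_0=-\frac1{4\pi}\ln\Big[1+\frac{4\pi^2(2w^2)^{2l+1}\,\mathcal C\alpha^2}{[(2l)!]^2B^2}\Big]_{\tau=0}\ .
\end{equation}
\medskip

The spacing of the poles thus stays $\tau/2M$ to leading order. Their distance behind the cut grows from order $\tau^{4l+5}/M$ at fixed $n$ to order $\tau/M$ at finite damping, away from the zeros of $\alpha$.

\section{Summary}

We have determined the low-frequency polar spectrum of Kerr black holes for spins $0$, $1$ and $2$. The formula of Refs.~\cite{Yang,Hod} gives the correct leading damping rates of a family of scattering poles. However, these poles have the nonzero real parts (\ref{main2}), whose sign places them behind the branch cut. A search of the physical sheet cannot find them at any precision, in agreement with the negative result of Ref.~\cite{CZ}.

The sign comes from the flux identity (\ref{flux}) and the positivity of the Teukolsky--Starobinsky constant. The same identity keeps the poles off the physical sheet at finite damping.

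Our estimates are for fixed $l$, and Theorem 2 makes no claim near degenerate points, if any exist. We have also not studied the time domain. Poles so close to the cut should produce narrow peaks in its discontinuity, so we expect that they can still mimic purely damped modes over long times.

\newpage
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
\section*{Appendix A: The angular eigenvalues at imaginary frequency}

For $s\ne0$ and imaginary $\omega$, Eq.~(\ref{ang}) is not self-adjoint. We map it to an equation that is. The map is an angular instance of the parameter symmetry discussed in \cite{Hatsuda,CT}.

By the reflection $\xi\to-\xi$ we may take $s\ge0$. Put $c=a\omega$ and $S=e^{-c\xi}[(1+\xi)/(1-\xi)]^{s/2}H$. Then
\[
(1-\xi^2)H''+[2s-2\xi-2c(1-\xi^2)]H'+[E-2cs+2c(1-s)\xi]H=0\ .
\]
Differentiate $s$ times. The terms in $H^{(s-1)}$ cancel, and $Z=e^{-c\xi}(1+\xi)^sH^{(s)}$ satisfies
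\begin{equation}\label{Z}
-[(1-\xi^2)Z']'+\Big[\frac{2s^2}{1+\xi}-\frac b4(1-\xi^2)\Big]Z=EZ\ .
\end{equation}
If $S$ is the solution regular at $\xi=1$, then $H$ has a zero of order exactly $s$ there. Thus $Z$ is the nonzero solution regular at $\xi=1$. Moreover, $H$ is analytic at $\xi=-1$ if and only if $H^{(s)}$ is. Hence (\ref{ang}) and (\ref{Z}) have the same eigenvalues.

At $b=0$, Eq.~(\ref{Z}) is a Jacobi problem with eigenvalues $l(l+1)$, $l\ge s$. For real $b$ it is a bounded self-adjoint perturbation of that problem. Its eigenvalues are simple, because the regular solution at $\xi=1$ is unique up to a factor. They are therefore real, and analytic in $b$ near the real axis \cite{Kato}. The min--max principle gives (\ref{Ebound}).

\setcounter{equation}{0}
\renewcommand{\theequation}{B\arabic{equation}}
\section*{Appendix B: Uniform estimates for the radial solutions}

We prove properties (i)--(iv) of Sec.~IV. The function $\psi=p^{1/2}u$, with $p^{1/2}\sim x$, satisfies
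\[
\psi''=\Big[\frac Vp-\frac1{4p^2}\Big]\psi=\Big[h^2+\frac{2w^2}x+\frac{w^2+E}{x^2}+O(x^{-3})\Big]\psi\ ,
\]
and the bracket of two solutions becomes the ordinary Wronskian. Set $X=x+x_0$, where $x_0=[l(l+1)-E-w^2]/(2w^2)$. By (\ref{eps}), $x_0$ is bounded and analytic in $w^2$. Then
\begin{equation}\label{coul}
\psi''=\Big[h^2+\frac{2w^2}X+\frac{l(l+1)}{X^2}+q(X)\Big]\psi\ .
\end{equation}
For $|X|$ larger than a fixed constant, $X^3q$ is bounded, analytic in $(1/X,w^2)$ and continuous in $\tau$.

If $q$ is omitted, an exact solution is \cite{AS}
\begin{equation}\label{psi0}
\psi_0=\frac{\Gamma(l+1+\mu)}{(2l)!}(2h)^{2l+1}X^{l+1}e^{-hX}U(l+1+\mu,2l+2,2hX)=X^{-l}Y\ ,
\end{equation}
where $U$ is Kummer's function and
\begin{equation}\label{Y}
Y=\frac{e^{-hX}}{(2l)!}\int_0^\infty e^{-\eta}\eta^l(\eta+2hX)^l\Big(1+\frac{2hX}\eta\Big)^{-\mu}d\eta\ .
\end{equation}

{\it Proof of} (i). Let $\vartheta=\arg w$, and work on the ray $X=\rho e^{-i\vartheta}$, where $hX\ge0$. Since $\mathrm{Re}\,\mu\ge0$, the last factor in (\ref{Y}) has modulus at most one. It tends to $e^{-2w^2X/\eta}$ as $\tau\to0$ and to $1$ as $w\to0$. By dominated convergence, $Y$ is continuous in $(|w|,\vartheta,\tau)$ on the closed parameter set.

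On the ray,
\[
\partial_\rho^2\psi_0=\Big[|h|^2+\frac{2|w|^2e^{i\vartheta}}\rho+\frac{l(l+1)}{\rho^2}\Big]\psi_0\ .
\]
The bracket has nonnegative real part, so $|\psi_0|^2$ is convex in $\rho$. It is also bounded at infinity. Hence $|\psi_0|$ is nonincreasing and has no zeros.

A solution of (\ref{coul}) is then $\psi=\psi_0\chi$, where
\begin{equation}\label{volt}
\chi(X)=1+\int_X^\infty G(X,X')\,q(X')\chi(X')\,dX'\ ,\qquad G(X,X')=\int_X^{X'}\frac{\psi_0(X')^2}{\psi_0(X'')^2}\,dX''\ .
\end{equation}
Monotonicity gives $|G|\le\rho'\equiv|X'|$. The iteration of (\ref{volt}) therefore converges uniformly in all parameters. Its sum is continuous in them, with $\chi=1+O(1/\rho)$ and $\chi'=O(1/\rho^2)$.

We define $v=p^{-1/2}\psi$ and continue it off the ray by the differential equation. At $w=0$ we have $\psi\sim X^{-l}$, so $v=Q$ for every $\vartheta$ and $\tau$. For $\tau>0$ and $w\ne0$, $v$ has the required asymptotic form, with
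\[
\mathcal N=\Gamma(l+1+\mu)\,(2h)^{l-\mu}e^{-hx_0}/(2l)!\ne0\ .
\]
It is thus analytic in $w$ for $\tau>0$, and by uniform convergence also for $\tau=0$. For real $w$ the whole construction is real.

{\it Proof of} (ii). Let $\zeta=2w^2X$. On the ray, $2hX=|\zeta/\mu|\le2|\zeta|$. The last factor in (\ref{Y}) differs from $1$ by at most $\min(2,|\zeta|/\eta)\le(2|\zeta|/\eta)^{1/2}$. Hence $Y=1+O(|\zeta|^{1/2})$ for $|\zeta|\le1$.

It follows that $G$ differs from its value at $w=0$ by $O(|w|\rho'^{3/2})$. (When $|w|^2\rho'$ is not small, this follows from $|G|\le\rho'$.) This error is integrable against $|q|=O(\rho'^{-3})$, and $q$ itself changes by $O(w^2\rho'^{-3})$. Equation (\ref{volt}) therefore gives $v=Q+O(w)$.

Next, the expansion of $U$ at the origin \cite{AS} shows that $\psi_0$ is a single-valued function plus
\[
\frac{(2h)^{2l+1}\Gamma(l+1+\mu)}{(2l)!(2l+1)!\,\Gamma(\mu-l)}\,X^{l+1}[1+O(X)]\ln X\ .
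\]
Here $(2h)^{2l+1}\Gamma(l+1+\mu)/\Gamma(\mu-l)=(2w^2)^{2l+1}\Pi(\mu)$, and $\psi_0\sim X^{-l}$ as $X\to0$. With $\tilde\psi_0(X)=\psi_0(e^{-2\pi i}X)$ we obtain
\begin{equation}\label{W0}
\psi_0\tilde\psi_0'-\psi_0'\tilde\psi_0=-2\pi i\,\frac{(2w^2)^{2l+1}}{[(2l)!]^2}\,\Pi(\mu)\ .
\end{equation}

In the variable $\zeta$, and for $1/2\le|\zeta|\le1$, Eq.~(\ref{coul}) reads
\[
\partial_\zeta^2\psi=\Big[\frac1{4\mu^2}+\frac1\zeta+\frac{l(l+1)}{\zeta^2}+O(w^2)\Big]\psi\ ,
\]
with uniformly bounded coefficients. The function $(2w^2)^{-l}\psi_0=\zeta^{-l}Y$ is bounded on this part of the ray, and hence so is its $\zeta$-derivative. At $|\zeta|=1$ we also have $\chi=1+O(w^2)$ and $\partial_\zeta\chi=O(w^2)$.

Consequently $(2w^2)^{-l}(\psi-\psi_0)$ and its $\zeta$-derivative remain $O(w^2)$ through one turn around $|\zeta|=1$. Comparison with (\ref{W0}) gives $\Phi=\Pi(\mu)+O(w^2)$.

{\it Proof of} (iii). At $\tau=0$ and $w>0$, infinity is a singular point of rank one in the variable $\sqrt X$. Both $\psi$ and $\psi_0$ are then asymptotic to the same multiple of $X^{1/4}e^{-2\sqrt\zeta}$ for $|\arg X|<3\pi$. Evaluating the Wronskians at $\arg X=\pi$, $|X|\to\infty$, shows that $[v,\tilde v]$ equals (\ref{W0}). At $\tau=0$ that formula holds, by continuity, with $\Pi=1$.

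{\it Proof of} (iv). Equation (\ref{coul}) is unchanged by $(h,\mu)\to(e^{-i\pi}h,-\mu)$. Make this replacement in (\ref{psi0}) and (\ref{Y}), and use the ray $\arg X=\pi-\vartheta$, along which $u_\infty$ decays. With $t=2|h|\rho$,
\[
\partial_t^2\psi_0=\Big[\frac14-\frac\mu t+\frac{l(l+1)}{t^2}\Big]\psi_0\ .
\]
For $|\mu|\le1/2$ this solution has no zero $t_0>0$. Otherwise, integration by parts would give
\[
0\le\int_{t_0}^\infty\Big|\partial_t\psi_0+\Big(\frac12-\frac1t\Big)\psi_0\Big|^2dt=\int_{t_0}^\infty\Big[\frac{\mathrm{Re}\,\mu-1}t-\frac{l(l+1)}{t^2}\Big]|\psi_0|^2dt<0\ .
\]

By (\ref{Y}), the function $Ye^{t/2}(1+t)^{-l-\mu}$ is continuous on the compact set $0\le t\le\infty$, $|\mu|\le1/2$. Its end values are $1$ and $\Gamma(l+1-\mu)/(2l)!$, so it vanishes nowhere. Thus $|\psi_0|$ is uniformly comparable to $\rho^{-l}e^{-t/2}(1+t)^{l+\mathrm{Re}\,\mu}$, which is nonincreasing in $\rho$.

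This gives $|G|=O(\rho')$ uniformly, and (\ref{volt}) defines a nonzero multiple of $u_\infty$. As $w\to0$ at fixed $\rho$, we have $t\to0$ and $Y\to1$ uniformly. Dominated convergence in (\ref{volt}) shows that this multiple tends to $Q$.

\setcounter{equation}{0}
\renewcommand{\theequation}{C\arabic{equation}}
\section*{Appendix C: The logarithm at $x=-1$}

In terms of $y=x+1$, Eq.~(\ref{ueq}) is
\begin{equation}
[y(y-1)u']'+\Big[\frac{s^2}y-E-by+by^2+w^2y^3+O(y^4)\Big]u=0\ .
\end{equation}
For $\sigma=0$, the second solution $\hat\phi=-\phi\ln y+\cdots$ has $[\phi,\hat\phi]=1$. Hence $\mathcal C=1$.

For $\sigma\ge1$, write $2\sigma\hat\phi=\sum_{j\ge-\sigma}d_jy^j+\Lambda\phi\ln y$ with $d_{-\sigma}=1$, so that again $[\phi,\hat\phi]=1$. For $j\le\sigma-1$ the coefficient of $y^j$ gives
\begin{equation}
[s^2-(j+1)^2]d_{j+1}+[j(j+1)-E]d_j-bd_{j-1}+bd_{j-2}+w^2d_{j-3}=2\sigma\Lambda\,\delta_{j,\sigma-1}\ .
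\end{equation}
For $\sigma=1$ this yields $d_0=E$ and $-2\Lambda=E^2+b$. For $\sigma=2$ it yields
\[
d_{-1}=\frac L3\ ,\qquad d_0=\frac{EL+3b}{12}\ ,\qquad d_1=\frac{E^2L+b(7L-6)}{36}\ ,
\]
and $-4\Lambda=Ld_1+bd_0-bd_{-1}-w^2$. In both cases $\mathcal C=-[(2\sigma)!]^2\Lambda/(2\sigma)$ is the expression (\ref{TS}).

\begin{thebibliography}{99}

\bibitem{Thorne} K. S. Thorne, Astrophys. J. {\bf 191}, 507 (1974).

\bibitem{BH} J. M. Bardeen and G. T. Horowitz, Phys. Rev. D {\bf 60}, 104030 (1999).

\bibitem{Leaver} E. W. Leaver, Phys. Rev. D {\bf 34}, 384 (1986).

\bibitem{BCS} E. Berti, V. Cardoso, and A. O. Starinets, Class. Quantum Grav. {\bf 26}, 163001 (2009).

\bibitem{Leung} P. T. Leung, A. Maassen van den Brink, K. W. Mak, and K. Young, Class. Quantum Grav. {\bf 20}, L217 (2003).

\bibitem{Det} S. Detweiler, Astrophys. J. {\bf 239}, 292 (1980).

\bibitem{Hod08} S. Hod, Phys. Rev. D {\bf 78}, 084035 (2008).

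\bibitem{Yang} H. Yang, A. Zimmerman, A. Zengino\u{g}lu, F. Zhang, E. Berti, and Y. Chen, Phys. Rev. D {\bf 88}, 044047 (2013).

\bibitem{Hod} S. Hod, {\it Purely imaginary polar resonances of rapidly-rotating Kerr black holes}, arXiv:1311.3007.

\bibitem{CZ} G. B. Cook and M. Zalutskiy, arXiv:1603.09710; arXiv:1607.07406.

\bibitem{ZM} A. Zimmerman and Z. Mark, arXiv:1512.02247.

\bibitem{CL} M. Casals and L. F. Longo Micchi, arXiv:1901.04586.

\bibitem{SW} M. Bianchi, D. Consoli, A. Grillo, and J. F. Morales, arXiv:2109.09804; J. P. Cavalcante, M. Richartz, and B. Carneiro da Cunha, arXiv:2408.13964; P. Arnaudo, G. Bonelli, and A. Tanzini, arXiv:2412.16057.

\bibitem{WKB} P. Lo Chiatto, S. Schenk, N. Wagner, and F. Yu, arXiv:2609.02816.

\bibitem{JH} J. Joykutty, arXiv:2112.05669; P. Hintz, {\it Quasinormal modes of near-extremal Reissner--Nordstr\"om--de Sitter spacetimes}, preprint (2025).

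\bibitem{KM} K. Kubota and H. Motohashi, arXiv:2605.17840; K. Kubota, K. Kyutoku, and H. Motohashi, arXiv:2612.23784.

\bibitem{Chen2} C. Chen, X. Zhang, Z. Cao, and J. Jing, arXiv:2610.39095.

\bibitem{Chen3} C. Chen, X. Zhang, Z. Cao, and J. Jing, arXiv:2611.24647.

\bibitem{Teu} S. A. Teukolsky, Astrophys. J. {\bf 185}, 635 (1973).

\bibitem{BCC} E. Berti, V. Cardoso, and M. Casals, Phys. Rev. D {\bf 73}, 024013 (2006).

\bibitem{Whiting} B. F. Whiting, J. Math. Phys. {\bf 30}, 1301 (1989).

\bibitem{Hatsuda} Y. Hatsuda, {\it An alternative to the Teukolsky equation}, arXiv:2007.07906.

\bibitem{CT} M. Casals and R. Teixeira da Costa, arXiv:2105.13329.

\bibitem{Olver} F. W. J. Olver, {\it Asymptotics and Special Functions} (Academic Press, New York, 1974), Chap.~7.

\bibitem{Seaton} M. J. Seaton, Rep. Prog. Phys. {\bf 46}, 167 (1983).

\bibitem{Chandra} S. Chandrasekhar, {\it The Mathematical Theory of Black Holes} (Oxford University Press, Oxford, 1983).

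\bibitem{MvdB} A. Maassen van den Brink, Phys. Rev. D {\bf 62}, 064009 (2000).

\bibitem{AS} M. Abramowitz and I. A. Stegun, {\it Handbook of Mathematical Functions} (Dover, New York, 1970), Eqs.~13.1.6, 13.2.5, 15.3.10 and 15.3.12.

\bibitem{MST} S. Mano, H. Suzuki, and E. Takasugi, Prog. Theor. Phys. {\bf 95}, 1079 (1996).

\bibitem{Kato} T. Kato, {\it Perturbation Theory for Linear Operators} (Springer, Berlin, 1976), Chap.~VII.

\end{thebibliography}
\end{document}
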